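\documentclass{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand\A{\mathbb{A}}
\newcommand\B{\mathrm{B}}
\newcommand\CH{\mathrm{CH}}
\newcommand\ch{\mathrm{c}}
\newcommand\ct{\mathrm{ct}}
\newcommand\Dct{\Delta_1^{\ct}}
\newcommand\F{\mathbb{F}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\M{\mathcal{M}}
\newcommand\Mb{\overline{\M}}
\newcommand\oo{\mathcal{O}}
\newcommand\Pj{\mathbb{P}}
\newcommand\SL{\mathrm{SL}}
\newcommand\sm{\setminus}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
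\newtheorem{propn}[defn]{Proposition}
\numberwithin{equation}{section}

\title{\boldmath The integral Chow ring of $\M_2^{\ct}$ via a quaternionic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the integral Chow ring of the stack $\M_2^\ct$ of genus~$2$ curves of compact type, first studied by Helfer, Jovinelly, Larson, Tenie, and Wang. The proof glues two strata with the help of one family of curves acted on by the quaternion group of order~$16$. It does not use the Chow ring of $\Mb_2$. We also correct the statement of the theorem, removing one false relation and adding one in characteristic~$5$.
\end{abstract}

\maketitle

\section{Introduction}
The equivariant intersection theory of Totaro and Edidin--Graham \cite{Tot99,EG98} attaches integral Chow rings to moduli stacks of curves. These rings contain torsion that is invisible in Mumford's rational computations \cite{Mum83}. In genus $2$, the main results are the following:
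\begin{itemize}
\item Vistoli determined $\CH^*(\M_2)$ \cite{Vis98}, and Edidin--Fulghesu extended this to hyperelliptic curves of even genus \cite{EF09};
\item E.~Larson determined $\CH^*(\Mb_2)$ \cite{Lar21}, and Di~Lorenzo--Vistoli gave a second proof \cite{DLV21};
\item Helfer--Jovinelly--Larson--Tenie--Wang determined $\CH^*(\M_2^\ct)$ \cite{HJLTW25}, which has since become an input to Bishop's computation for $\mathcal{A}_3$ \cite{Bis26}.
\end{itemize}

Here $\M_2^\ct$ is the stack of stable genus $2$ curves all of whose nodes are separating. Our purpose is to compute its Chow ring by a shorter route. Write $\lambda_1,\lambda_2$ for the Chern classes of the Hodge bundle and $\delta_1$ for the class of the divisor of singular curves.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $\neq 2,3$, and set
\[
R=\Z[\lambda_1,\lambda_2,\delta_1]/(12\delta_1\lambda_1,\ 24\delta_1\lambda_2,\ 10\lambda_1-2\delta_1,\ 2\lambda_1^2-24\lambda_2+\delta_1\lambda_1-\delta_1^2).
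\]
Then, over $k$,
\[
\CH^*(\M_2^\ct)\cong
\begin{cases}
R & \text{if } \Char k\neq 5,\\
R/(24\lambda_1^2\lambda_2) & \text{if } \Char k=5.
\end{cases}
\]
\end{thm}

The ring $R$ is the presentation reached in \cite[\S5.4]{HJLTW25}. Theorem~\ref{thm:main} departs from that paper in two places where its statement is false. First, the version in its introduction has a further relation $168\lambda_1\lambda_2^2$, which fails outside characteristic $5$. Second, both versions omit the relation $24\lambda_1^2\lambda_2$ in characteristic $5$. We verify these points in \S\ref{subsec:corrections}. The other open substacks of $\Mb_2$, which \cite{HJLTW25} treats along the way, are not needed here and we do not revisit them.

\subsection{The Two Strata}
A singular curve in $\M_2^\ct$ consists of two smooth elliptic curves joined at their origins. Such curves form a smooth divisor $i\colon\Dct\to\M_2^\ct$ with complement $\M_2$, so there is an exact sequence
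\begin{equation}\label{eq:excision}
\CH^{*-1}(\Dct)\xrightarrow{\ i_*\ }\CH^*(\M_2^\ct)\longrightarrow\CH^*(\M_2)\longrightarrow 0.
\end{equation}
The outer terms are easy to compute. The problem is to lift the relations on $\M_2$ and to find the kernel of $i_*$.

\subsection{Methods}
The proof in \cite{HJLTW25} starts from $\CH^*(\Mb_2)$ and removes five strata. To identify the resulting relations, it computes the Chow rings of three open substacks of the stack of bielliptic curves, and it applies integral Grothendieck--Riemann--Roch followed by specialization from characteristic zero. We replace all of this by two observations.

The first is that $\ker i_*$ has only two generators. It is a quotient of the module of relations among cycles on the discriminant of binary sextics (Lemma~\ref{lem:kernels}). Only the prime $2$ matters, and there this module is generated by one class of codimension $2$ and one of codimension $3$ (Proposition~\ref{propn:sextics}).

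The second is that $12\lambda_1^2-24\lambda_2\neq0$ on $\M_2^\ct$ (Proposition~\ref{propn:family}). We see this on a family of curves whose base has the same Chow ring as the classifying stack of a quaternion group. This one fact determines the quadratic relation in $R$ and shows that the first generator of $\ker i_*$ vanishes. The second generator is then forced by the relations of $R$.

Several ingredients come from earlier work. The use of higher Chow groups, syzygies and a test family to control such a kernel is due to Larson \cite{Lar21}, although we never have to compute a higher Chow group. Our treatment of the discriminant combines Vistoli's stratification \cite{Vis98} with the idea, from \cite{EF09}, of placing a double root at a fixed point. An argument that generates boundary cycles up to a factor of $3$ also appears in \cite{Bis26}. Our family is written in the standard model for genus $2$ fibrations (see \cite{CP06}). Finally, quaternion groups, acting on supersingular abelian surfaces, are used in \cite{Ord26} to bound the order of the top Hodge class from below. Proposition~\ref{propn:family} is a bound of the same kind, since $12\lambda_1^2-24\lambda_2=120\lambda_2$ in $R$.

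\tableofcontents

\section{Preliminaries}

\subsection{Assumptions and conventions}
We fix a field $k$ with $\Char k\neq2,3$. Each of our stacks is the quotient $X/H$ of a quasi-projective scheme by a linearized action of a linear algebraic group, and $\CH^*(X/H)=\CH^*_H(X)$ is the equivariant Chow group of \cite{EG98}. Let $V=\langle x,y\rangle$ be the standard representation of $\GL_2$, and put
\[
S=\CH^*(\B\GL_2)=\Z[\lambda_1,\lambda_2],\qquad\lambda_j=\ch_j(V).
\]
The Hodge bundle gives a map $\M_2^\ct\to\B\GL_2$, under which the two meanings of $\lambda_j$ agree. A subscript $(2)$ denotes localization at the prime $2$.

\subsection{Equivariant computations}\label{subsec:equivariant}
If $H'\subset H$ has finite index, we write $\tr$ for the transfer, that is, pushforward along $X/H'\to X/H$. It is $\CH^*(\B H)$-linear, and restriction followed by transfer is multiplication by the index.

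The top Chern class of a representation is the equivariant class of its origin. Suppose that $W\to W'$ is an equivariant map between $2$-dimensional representations, given by two coprime forms of degree $n$. This map is flat, and the preimage of the origin is the origin with multiplicity $n^2$. Hence
\begin{equation}\label{eq:origin}
\ch_2(W')=n^2\,\ch_2(W).
\end{equation}

\begin{defn}
An $H$-scheme $Y$ is an \emph{$H$-cell} if it receives a proper equivariant map $U\to Y$ that is bijective on $k'$-points for every field $k'\supset k$, where $U$ is a nonempty invariant open subset of an affine space on which $H$ acts by affine transformations.
\end{defn}

For a cell $Y$, the $\CH^*(\B H)$-module $\CH^*_H(Y)$ is generated by $[Y]$. Indeed, this holds for $U$ by homotopy invariance and excision. Moreover, each point of $Y$ has a single preimage, with the same residue field. This property can be checked on a smooth cover, so it passes to the mixed quotients defining $\CH^*_H$, and pushforward from $U$ is therefore surjective. By excision, \emph{if a scheme is stratified by $H$-cells, then the classes of their closures generate its equivariant Chow group as a $\CH^*(\B H)$-module.}

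\subsection{Higher Chow groups}
We use only the formal properties of Bloch's groups $\CH^*(-,1)$ \cite{Blo86,Blo94}, extended to quotients in \cite[\S2.7]{EG98}. They admit flat pullbacks, proper pushforwards and Chern class operations, and $\pi_*\pi^*=\deg\pi$ for $\pi$ finite and flat. They are unchanged by passing to a vector bundle, and so do not depend on the presentation of the stack. For $Z\subset Y$ closed, there is an exact sequence
\[
\CH^*(Y,1)\longrightarrow\CH^*(Y\sm Z,1)\xrightarrow{\ \partial\ }\CH^*(Z)\longrightarrow\CH^*(Y)
\]
compatible with these operations.

\begin{lem}\label{lem:kernels}
Let $Y$ be a smooth stack over $\B\GL_2$, and let $E$ be a vector bundle on $\B\GL_2$. Suppose that $Y'\subset Y$ and $E'\subset E$ are closed substacks whose complements are isomorphic over $\B\GL_2$. Then there is a surjection of $S$-modules, preserving the dimension of cycles,
\[
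\ker\big(\CH^*(E')\to\CH^*(E)\big)\longrightarrow\ker\big(\CH^*(Y')\to\CH^*(Y)\big).
\]
\end{lem}
\begin{proof}
Let $U$ be the common complement. The two kernels are the quotients of $\CH^*(U,1)$ by the images of $\CH^*(E,1)$ and of $\CH^*(Y,1)$, respectively. Every class in $\CH^*(E,1)$ is pulled back from $\B\GL_2$, and $U\to\B\GL_2$ factors through $Y$. So the first image is contained in the second.
\end{proof}

The next lemma is the algebraic form of a classical fact about finite groups acting freely on spheres \cite[Chapter~XII]{CE56}.

\begin{lem}\label{lem:order}
Let $Q\subset\SL_2(k)$ be a finite subgroup of order invertible in $k$. Then $\ch_2(V)\in\CH^2(\B Q)$ has order exactly $|Q|$.
\end{lem}
\begin{proof}
Transfer from the trivial subgroup shows that $|Q|\,\ch_2(V)=0$. Conversely, suppose that $n\,\ch_2(V)=0$. The sequence for the origin in $V/Q$ gives a class $\xi\in\CH^2\big((V\sm0)/Q,1\big)$ with $\partial\xi=n$. Since $Q$ acts freely on $V\sm0$, the stack $(V\sm0)/Q$ is the complement of $\pi(0)$ in the target of the finite map $\pi\colon V\to\Spec k[V]^Q$. Pulling back to $V$ gives $\partial(\pi^*\xi)=n[0]$. Let $\partial'$ be the boundary map for $\pi(0)\in\Spec k[V]^Q$. Pushing forward gives
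\[
n[\pi(0)]=\partial'(\pi_*\pi^*\xi)=|Q|\,\partial'\xi\quad\text{in }\CH_0(\pi(0))=\Z.
\]
Hence $|Q|$ divides $n$.
\end{proof}

\subsection{Presentations of the strata}\label{subsec:presentations}
Let $T=\Gm\times\Gm$ and $G=T\rtimes\Z/2\Z$, where $\Z/2\Z$ swaps the factors. Let $W_n$ be the representation of $G$ induced from the character of weight $(n,0)$ of $T$. Let $L=\A^2$ be the space of Weierstrass equations, on which $\Gm$ acts with weights $(4,6)$, and let $D=\{4a_4^3+27a_6^2=0\}\subset L$. Finally, let
\[
F=\Sym^6V\otimes(\det V)^{-2},
\]
and let $Z\subset F$ be the hypersurface of sextic forms with a multiple root. We take the following facts from the literature.
\begin{enumerate}[(a)]
\item\label{item:m2} We have $\M_2\cong(F\sm Z)/\GL_2$, with Hodge bundle $V$ \cite{Vis98}, \cite[\S3.2]{Lar21}.
\item\label{item:delta} We have $\Dct\cong(L\sm D)^2/G$, with Hodge bundle $W_1$ \cite[\S3.1]{Lar21}. If $\gamma$ is the first Chern class of the sign character of $G$ and $\lambda_j=\ch_j(W_1)$, then
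\[
\CH^*(\B G)=\Z[\lambda_1,\lambda_2,\gamma]/(2\gamma,\ \gamma^2+\lambda_1\gamma),
\]
and $\delta_1$ restricts to $\gamma-\lambda_1$ on $\Dct$ \cite[Theorem~5.2 and Lemma~6.1]{Lar21}.
\item\label{item:mumford} The class $10\lambda_1-2\delta_1$ is torsion on $\M_2^\ct$. This is the restriction of Mumford's rational relation $10\lambda_1=\delta_0+2\delta_1$ \cite{Mum83}, \cite[\S6.2]{Lar21}.
\end{enumerate}

\section{Excising the Discriminants}
This section computes the outer terms of \eqref{eq:excision}. The two rings appear in \cite[Proposition~3.1]{HJLTW25} and, apart from the extra relation in characteristic $5$, in \cite{Vis98}. We give direct proofs, the second of which also yields the new statement, Proposition~\ref{propn:sextics}\ref{item:syzygies}.

\begin{propn}\label{propn:delta}
With $\gamma=\delta_1+\lambda_1$, the ring $A=\CH^*(\Dct)$ is
\[
A=\Z[\delta_1,\gamma,\lambda_2]/(2\gamma,\ \delta_1\gamma,\ 12\delta_1,\ 24\lambda_2).
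\]
The annihilator of $\delta_1$ in $A$ is the ideal $(\gamma,12)$.
\end{propn}

\begin{propn}\label{propn:sextics}
The following hold.
\begin{enumerate}[(i)]
\item\label{item:ring} We have $\CH^*(\M_2)=S/(10\lambda_1,\ 2\lambda_1^2-24\lambda_2)$ if $\Char k\neq5$. If $\Char k=5$, there is exactly one further relation, $8\lambda_1^2\lambda_2$.
\item\label{item:syzygies} Let $N$ be the kernel of the pushforward $\CH^*_{\GL_2}(Z)\to\CH^*_{\GL_2}(F)=S$. Then $N_{(2)}$ is generated over $S_{(2)}$ by two classes, of codimensions $2$ and $3$ in $F$.
\end{enumerate}
\end{propn}

\subsection{Chow ring of \texorpdfstring{\boldmath$\Dct$}{the boundary}}
The complement of $(L\sm D)^2$ in $L^2$ consists of $D\times D$ and the two translates of $D\times(L\sm D)$. The normalization $s\mapsto(-3s^2,2s^3)$ of $D$ shows that $D\times D$ is a $G$-cell and that $D\times(L\sm D)$ is a $T$-cell. So $A$ is the quotient of $\CH^*(\B G)$ by $[D\times D]$ and the transfers of all multiples of
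\[
[D\times L]=12t_1\in\CH^*(\B T)=\Z[t_1,t_2].
\]

The classes $\lambda_1,\lambda_2$ restrict to $t_1+t_2$ and $t_1t_2$, so $1,t_2$ is a basis of $\Z[t_1,t_2]$ over $S$. The transfers are therefore generated by $12\tr(t_1)$ and $12\tr(t_1t_2)=24\lambda_2$. The class $\tr(t_1)-\lambda_1$ restricts to zero on $\B T$ and so is killed by $2$. Hence $12\tr(t_1)=12\lambda_1$.

The locus $D\times D$ is cut out by a section of $W_{12}$. Applying \eqref{eq:origin} to the map $W_1\to W_{12}$ that raises both coordinates to the twelfth power, we get $[D\times D]=144\lambda_2$, which is redundant. Thus $A=\CH^*(\B G)/(12\lambda_1,24\lambda_2)$, and substituting $\lambda_1=\gamma-\delta_1$ gives the stated presentation.

As a group, $A$ is the direct sum of the cyclic groups generated by $\lambda_2^n$, $\delta_1^m\lambda_2^n$ and $\gamma^m\lambda_2^n$, for $m\geq1$ and $n\geq0$. The last two have orders $12$ and $2$. The annihilator of $\delta_1$ can be read off from this, which proves Proposition~\ref{propn:delta}.\qed

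\subsection{Cycles on \texorpdfstring{\boldmath$Z$}{Z}}
For $r=1,2,3$, let $Z_r\subset F$ be the locus of forms that are geometrically divisible by the square of a form of degree $r$. Thus $Z_1=Z$. Put $Z_4=\emptyset$. In characteristic $5$, let $Z_5$ be the locus of forms with a fivefold root, which are the products $(\alpha x^5+\beta y^5)\,m$ with $m$ linear. In other characteristics, put $Z_5=\emptyset$.

Let $B\subset\GL_2$ be the stabilizer of the line $\langle x\rangle$, and let $Z_\infty\subset Z$ be the $B$-invariant linear space of forms divisible by $x^2$. The $B$-equivariant Chow ring of a point is $\Z[t_1,t_2]$, where $t_1=\ch_1(\langle x\rangle)$ and $t_2=\ch_1(V/\langle x\rangle)$. For any $\GL_2$-scheme $X$, the map $p\colon X/B\to X/\GL_2$ is the $\Pj^1$-bundle of lines in $V$. Hence $p_*$ is surjective, and
\begin{equation}\label{eq:push}
p_*(p^*\xi)=0,\qquad p_*(t_1\,p^*\xi)=-\xi,\qquad p_*(t_2\,p^*\xi)=\xi.
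\end{equation}
Define classes in $\CH^*_{\GL_2}(Z)$, of codimensions $1$ and $2$ in $F$, by
\[
\eta_1=p_*[Z_\infty],\qquad\eta_2=-p_*\big(t_1[Z_\infty]\big).
\]
We write a form as $\sum f_jx^{6-j}y^j$. The hyperplane $\{f_j=0\}$ has torus-equivariant class
\[
e_j=(4-j)t_1+(j-2)t_2.
\]

\begin{lem}\label{lem:generators}
The $S$-module $\CH^*_{\GL_2}(Z)$ is generated by $\eta_1$, $\eta_2$ and the classes $[Z_r]$. Moreover,
\[
r[Z_r]\in S\eta_1+S\eta_2\quad\text{for all $r$},\qquad\text{and}\qquad 2[Z_2]=-12\eta_2.
\]
\end{lem}
\begin{proof}
Stratify $Z$ by $Z_\infty$, by $Z_5\sm Z_\infty$, and by $Z_r\sm(Z_{r+1}\cup Z_5\cup Z_\infty)$ for $r=1,2,3$. We claim that the nonempty strata are $B$-cells. This is clear for $Z_\infty$. The stratum $Z_5\sm Z_\infty$ is isomorphic to the space of pairs $(y^5+\alpha x^5,m)$ with $m\neq0$, since $\alpha$ and $m$ can be recovered from the coefficients of the product.

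For the remaining strata, consider the proper map
\[
\{([g],f)\in\Pj(\Sym^rV)\times F: g^2\mid f\}\longrightarrow Z_r.
\]
Over the stratum, $x$ does not divide $g$, so we can normalize $g$ to be monic in $y$. The preimage of the stratum is then open in the affine space of pairs $(g,f/g^2)$, on which $B$ acts by affine transformations. Each geometric point $f$ of the stratum has a unique such $g$. If $f$ is defined over a field $k'$, then so is $g$, because the irreducible factors of $f$ over $k'$ are separable. Indeed, an inseparable factor would have the form $y^5+\alpha x^5$ in characteristic $5$, and $f$ would lie in $Z_5$. This proves the claim.

So $[Z_\infty]$ and the $[Z_r]$ generate $\CH^*_B(Z)$ over $\Z[t_1,t_2]=S\oplus St_1$. Under $p_*$, the multiples of $[Z_\infty]$ map onto $S\eta_1+S\eta_2$, and by \eqref{eq:push} those of $[Z_r]$ map onto $S[Z_r]$. This gives the first assertion.

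Next, $Z_\infty/B$ is the quotient by $\GL_2$ of
\[
\widetilde Z=\{(f,[\ell])\in F\times\Pj V:\ell^2\mid f\}.
\]
Every invariant cycle on $\widetilde Z$ therefore pushes forward into $S\eta_1+S\eta_2$. The reduced fibre of $\widetilde Z\to Z$ over the generic point of $Z_r$ has degree $r$. For $r\leq3$ it consists of the $r$ double roots, and for $r=5$ it is the single point cut out by $y^5+\alpha x^5$. The closure of this fibre pushes forward to $r[Z_r]$.

For $r=2$, this closure corresponds to the divisor of forms $x^2h\in Z_\infty$ for which the quartic $h$ has a multiple root. The discriminant of $h$ is irreducible and contains the monomial $f_1^2f_2^2f_3^2$. The divisor thus has class $2(e_1+e_2+e_3)=12t_1$ on $Z_\infty$, and $2[Z_2]=-12\eta_2$.
\end{proof}

\subsection{Chow ring of \texorpdfstring{\boldmath$\M_2$}{the interior}}
We now push the generators forward to $S$. The class of $Z_\infty$ in $F$ is
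\[
e_5e_6=(3t_2-t_1)(4t_2-2t_1)=(2\lambda_1^2-24\lambda_2)+10\lambda_1t_2.
\]
By \eqref{eq:push}, and since $t_1t_2=\lambda_2$,
\[
\eta_1\mapsto10\lambda_1,\qquad\eta_2\mapsto2\lambda_1^2-24\lambda_2.
\]
Let $J\subset S$ be the ideal generated by these two classes. By Lemma~\ref{lem:generators}, the image of $[Z_1]$ lies in $J$. So does that of $[Z_2]$, because $S$ is torsion-free and hence $[Z_2]+6\eta_2\mapsto0$. The image of $[Z_3]$ in $S/J$ is killed by $3$. It is also killed by $10$, since every monomial of degree $3$ is divisible by $\lambda_1$, and so it vanishes. In characteristic $5$, the locus $Z_5$ is the reduced complete intersection $f_2=f_3=f_4=f_0f_6-f_1f_5=0$, whose class is
\[
e_2e_3e_4(e_0+e_6)=2t_1\cdot\lambda_1\cdot2t_2\cdot2\lambda_1=8\lambda_1^2\lambda_2.
\]
Together with \S\ref{subsec:presentations}\ref{item:m2}, this proves Proposition~\ref{propn:sextics}\ref{item:ring}.

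After localizing at $2$, Lemma~\ref{lem:generators} makes the generators $[Z_1]$, $[Z_3]$ and $[Z_5]$ redundant. We are left with $\eta_1$, $\eta_2$ and the class $[Z_2]+6\eta_2\in N$. A combination $u_1\eta_1+u_2\eta_2$ lies in $N_{(2)}$ exactly when $5\lambda_1u_1+(\lambda_1^2-12\lambda_2)u_2=0$. The coefficients of $u_1$ and $u_2$ are coprime in the unique factorization domain $S_{(2)}$. So $N_{(2)}$ is generated by
\[
[Z_2]+6\eta_2\qquad\text{and}\qquad(\lambda_1^2-12\lambda_2)\eta_1-5\lambda_1\eta_2,
\]
which proves Proposition~\ref{propn:sextics}\ref{item:syzygies}.\qed

\section{Curves with Quaternionic Symmetry}
This section proves the one nonvanishing statement that we need.

\begin{propn}\label{propn:family}
The class $12\lambda_1^2-24\lambda_2$ is nonzero in $\CH^2(\M_2^\ct)$.
\end{propn}

Since it suffices to prove this after extending the ground field, we assume in this section that $k$ is algebraically closed.

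\subsection{The family}
Let $U=\{(a,b)\in\A^2:b^2\neq4a^4\}$. In $U\times\Pj(1,1,2,3)$, with coordinates $[x:y:w:z]$ on the second factor, consider the equations
\begin{equation}\label{eq:family}
xy=aw,\qquad z^2=w\,(bw^2+x^4+y^4).
\end{equation}
As $(a,b)\neq(0,0)$, no fibre passes through either singular point of $\Pj(1,1,2,3)$. When $a\neq0$, eliminating $w$ gives
\[
a^3z^2=xy\,(a^2x^4+bx^2y^2+a^2y^4).
\]
The right side has distinct roots because $b^2\neq4a^4$, so the fibre is a smooth curve of genus $2$. When $a=0$, we have $b\neq0$. The fibre is then the union of the elliptic curves $z^2=bw^3+y^4w$ in $\{x=0\}$ and $z^2=bw^3+x^4w$ in $\{y=0\}$. They meet in a single point, where the fibre has local equation $xy=0$. All fibres are thus complete intersections, and \eqref{eq:family} is a flat family of genus $2$ curves of compact type.

Fix a primitive eighth root of unity $\zeta$. The substitutions
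\[
(x,y)\mapsto(\zeta x,\zeta^{-1}y)\qquad\text{and}\qquad(x,y)\mapsto(y,-x)
\]
generate the quaternion group $Q\subset\SL_2$ of order $16$, whose abelianization is $(\Z/2\Z)^2$. Let $\chi_\pm$ be the quadratic character by which $Q$ acts on $x^4\pm y^4$. Checking on the two generators, we see that $Q$ acts on $xy$ by $\chi_+\chi_-$. Let $Q$ act on $w$ and $b$ by $\chi_+$, on $a$ by $\chi_-$, and trivially on $z$. This action preserves $U$ and the equations \eqref{eq:family}, so we obtain a morphism
\[
U/Q\longrightarrow\M_2^\ct.
\]

By adjunction, the dualizing sheaf of each fibre is $\oo(2+6-7)=\oo(1)$, and $x,y$ is a basis of its sections. The relative dualizing sheaf therefore differs from $\oo(1)$ by the pullback of a line bundle $\mathcal{L}$ on $U/Q$, and the Hodge bundle is $V\otimes\mathcal{L}$.

\subsection{The Chow ring of \texorpdfstring{\boldmath$U/Q$}{U/Q}}

\begin{lem}\label{lem:base}
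The pullback $\CH^*(\B Q)\to\CH^*(U/Q)$ is an isomorphism.
\end{lem}
\begin{proof}
We must show that every class supported on $\A^2\sm U$ vanishes in $\CH^*_Q(\A^2)=\CH^*(\B Q)$. This locus is the union of the parabolas $\Pi_\pm=\{b=\pm2a^2\}$, which meet only at the origin. The subgroup $Q_0=\ker\chi_+$ preserves each parabola, its other coset exchanges them, and $\Pi_+\sm0$ is a $Q_0$-cell. So the classes in question are generated by the class of the origin and by the transfers from $Q_0$ of multiples of $[\Pi_+]$.

The function $b-2a^2$ is $Q_0$-invariant, so $[\Pi_+]=0$ in $\CH^*_{Q_0}(\A^2)$. For the origin, apply \eqref{eq:origin} to the equivariant map $(x,y)\mapsto(a,b)=(x^4-y^4,\,x^4+y^4)$. It shows that the origin has class $16\,\ch_2(V)$, which is zero by Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:family}]
By Lemma~\ref{lem:base}, $\CH^1(U/Q)$ is the character group of $Q$, so $2\ch_1(\mathcal{L})=0$. Since $\det V$ is trivial, the Hodge bundle $V\otimes\mathcal{L}$ has $\lambda_1=0$ and $\lambda_2=\ch_2(V)+\ch_1(\mathcal{L})^2$. Thus $12\lambda_1^2-24\lambda_2$ pulls back to $-24\,\ch_2(V)$. This is nonzero, because $\ch_2(V)$ has order $16$ by Lemmas~\ref{lem:order} and~\ref{lem:base}.
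\end{proof}

\section{Gluing the Strata}
We return to an arbitrary $k$. Let $R_k$ be the ring asserted in Theorem~\ref{thm:main}, and let $K\subset A$ be the kernel of $i_*$. We use superscripts for graded pieces, and we write $\gamma=\delta_1+\lambda_1$ in all our rings. It remains to prove the following.

\begin{propn}\label{propn:gluing}
The defining relations of $R_k$ hold in $\CH^*(\M_2^\ct)$, and $K=(\gamma^2)$.
\end{propn}

We begin with two constraints on $K$. By Lemma~\ref{lem:kernels} and Proposition~\ref{propn:sextics}\ref{item:syzygies}, $K_{(2)}$ is generated over $S_{(2)}$ by one element of degree $1$ and one of degree $2$. In particular, the subgroup $K^0\subset A^0=\Z$ is zero, which means that $\delta_1$ has infinite order on $\M_2^\ct$.

Also, $i^*i_*$ is multiplication by $\delta_1$, so $K\subset(\gamma,12)$ by Proposition~\ref{propn:delta}. The part of this ideal of positive degree is killed by $2$. Therefore
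\begin{equation}\label{eq:two-generators}
2K=0\qquad\text{and}\qquad K=S\kappa_1+S\kappa_2\quad\text{for some }\kappa_1\in A^1,\ \kappa_2\in A^2.
\end{equation}

\subsection{The relations}\label{subsec:relations}
Pushing forward $12\lambda_1=24\lambda_2=0$ from $A$ gives $12\delta_1\lambda_1=24\delta_1\lambda_2=0$.

The class $10\lambda_1$ vanishes on $\M_2$, so it equals $n\delta_1$ for some integer $n$. By \S\ref{subsec:presentations}\ref{item:mumford}, the class $(n-2)\delta_1$ is torsion. Hence $n=2$.

The class $12\lambda_1^2-24\lambda_2=(2\lambda_1^2-24\lambda_2)+10\lambda_1^2$ also vanishes on $\M_2$, so it equals $i_*\xi$ for some $\xi\in A^1$. Restricting to $\Dct$ gives $\delta_1\xi=0$, so $\xi$ is $0$ or $\gamma$. Proposition~\ref{propn:family} excludes the first case, and we conclude that
\begin{equation}\label{eq:quadratic}
i_*\gamma=\delta_1\gamma=12\lambda_1^2-24\lambda_2\neq0.
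\end{equation}
Modulo $\lambda_1(10\lambda_1-2\delta_1)$, the equality $\delta_1\gamma=12\lambda_1^2-24\lambda_2$ is the fourth relation of $R$.

In characteristic $5$, the class $8\lambda_1^2\lambda_2$ vanishes on $\M_2$ and so lies in $i_*A^3$, which is killed by $24$. Thus $192\lambda_1^2\lambda_2=0$. We also have $120\lambda_1\lambda_2=24\delta_1\lambda_2=0$. Since $\gcd(192,120)=24$, it follows that $24\lambda_1^2\lambda_2=0$.

We have now constructed a ring homomorphism $R_k\to\CH^*(\M_2^\ct)$.

\subsection{The kernel of \texorpdfstring{\boldmath$i_*$}{the pushforward}}

\begin{lem}\label{lem:algebra}
In $R$, the class $\delta_1$ annihilates $2\gamma$, $\delta_1\gamma$, $12\delta_1$, $24\lambda_2$ and $\gamma^2$.
\end{lem}
\begin{proof}
The relation $24\delta_1\lambda_2=0$ is given. Using $2\delta_1=10\lambda_1$, we get $2\delta_1\gamma=12\delta_1\lambda_1=0$, and then $12\delta_1^2=12\delta_1\gamma-12\delta_1\lambda_1=0$. Multiplying the identity $\delta_1\gamma=12\lambda_1^2-24\lambda_2$ by $\delta_1$ gives $\delta_1^2\gamma=0$. Multiplying it by $5\lambda_1$ gives
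\[
5\lambda_1\delta_1\gamma=10\lambda_1(6\lambda_1^2-12\lambda_2)=\delta_1(12\lambda_1^2-24\lambda_2)=0.
\]
As $2\delta_1\gamma=0$, it follows that $\lambda_1\delta_1\gamma=0$. Hence $\delta_1\gamma^2=\delta_1^2\gamma+\lambda_1\delta_1\gamma=0$.
\end{proof}

Now $K^1\subset\{0,\gamma\}$, and $\gamma\notin K$ by \eqref{eq:quadratic}. So $\kappa_1=0$ in \eqref{eq:two-generators}, and therefore $K^2=\{0,\kappa_2\}$. On the other hand, $\gamma^2$ is nonzero in $A$, while $i_*(\gamma^2)=\delta_1\gamma^2=0$ by Lemma~\ref{lem:algebra} and \S\ref{subsec:relations}. This forces $\kappa_2=\gamma^2$. Since $K$ is an ideal, $K=(\gamma^2)$, and Proposition~\ref{propn:gluing} is proved.\qed

\subsection{Conclusion}
By Proposition~\ref{propn:delta} and Lemma~\ref{lem:algebra}, multiplication by $\delta_1$ defines a map $A/(\gamma^2)\to R_k$ with image $(\delta_1)$. It fits into a commutative diagram
\[
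\begin{tikzcd}
& A/(\gamma^2)\ar[r,"\delta_1"]\ar[d,equal] & R_k\ar[r]\ar[d] & R_k/(\delta_1)\ar[r]\ar[d] & 0\\
0\ar[r] & A/(\gamma^2)\ar[r,"i_*"] & \CH^*(\M_2^\ct)\ar[r] & \CH^*(\M_2)\ar[r] & 0
\end{tikzcd}
\]
whose rows are exact, the lower one by \eqref{eq:excision} and Proposition~\ref{propn:gluing}. The right vertical map is an isomorphism by Proposition~\ref{propn:sextics}\ref{item:ring}. (For characteristic $5$, note that $8\lambda_1^2\lambda_2$ and $24\lambda_1^2\lambda_2$ generate the same ideal modulo $10\lambda_1$.) By the snake lemma, the middle vertical map is an isomorphism. This proves Theorem~\ref{thm:main}.\qed

\subsection{Comparison with earlier statements}\label{subsec:corrections}
The presentation in \cite[Theorem~1.1]{HJLTW25} has $24\lambda_1^2-48\lambda_2$ in place of $12\delta_1\lambda_1$. Modulo the last two relations of $R$, both classes equal $2\delta_1\gamma$. The ring stated there is thus $R/(168\lambda_1\lambda_2^2)$. Consider the homomorphism
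\[
R\to\F_5[u],\qquad\lambda_1\mapsto u,\quad\lambda_2\mapsto3u^2,\quad\delta_1\mapsto0.
\]
It sends $168\lambda_1\lambda_2^2$ to $2u^5$, so this relation fails when $\Char k\neq5$. It sends $24\lambda_1^2\lambda_2$ to $2u^4$, so this class of degree $4$ is nonzero both in $R$ and in $R/(168\lambda_1\lambda_2^2)$. Neither presentation is therefore correct in characteristic $5$.

The second discrepancy is inherited from earlier work. In characteristic $5$, the multiple root of a generic form in $Z_5$ is not defined over the function field of $Z_5$. The cycle $[Z_5]$ is therefore missed if one only pushes forward from spaces of factorizations $f=g^2h$. Its class $8\lambda_1^2\lambda_2$ vanishes on $\M_2$, and even on the locus in $\Mb_2$ of curves with no separating node, where the branch sextic has no triple root. So characteristic $5$ must also be excluded from the case $g=2$ of \cite[Theorem~1.1]{EF09} and from \cite[Theorem~1.1]{Lar21}. The facts quoted in \S\ref{subsec:presentations} do not depend on those theorems.

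\end{document}
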